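\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\Ccal{{\mathcal C}}
\def\Hcal{{\mathcal H}}
\def\Ical{{\mathcal I}}
\def\Ncal{{\mathcal N}}
\def\Ocal{{\mathcal O}}
\def\Tcal{{\mathcal T}}
\def\Vcal{{\mathcal V}}
\def\Lscr{{\mathscr L}}
\def\Scal{{\mathfrak S}}
\def\glie{{\mathfrak g}}
\def\la{\langle}
\def\ra{\rangle}
\def\ssm{\smallsetminus}
\newcommand\ad{\operatorname{ad}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\inj{\operatorname{Inj}}
\newcommand\KS{\operatorname{KS}}
\newcommand\res{\operatorname{Res}}
\newcommand\sign{\operatorname{sgn}}
\newcommand\sym{\operatorname{Sym}}
\newcommand\tr{\operatorname{Tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
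\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[From conformal blocks to configuration spaces]{A short route from conformal blocks to the cohomology of configuration spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Looijenga's theorem which embeds a bundle of conformal blocks in the cohomology of configuration spaces and relates its WZW connection to the Gau\ss-Manin connection. We also bound the number of points needed and correct three clauses of the original statements.
\end{abstract}
\maketitle

\section*{Introduction}
Fix a simple complex Lie algebra $\glie$ and a level $\ell\ge 1$. Let $C$ be a compact Riemann surface of genus $g$, let $P\subset C$ be finite and nonempty, and attach to each $p\in P$ an irreducible representation $V_p$ of level at most $\ell$. Tsuchiya, Ueno and Yamada \cite{TUY} associate with these data a finite dimensional space $\Vcal^\dagger$ of \emph{vacua}, or conformal blocks. When the pointed curve moves, these spaces form a vector bundle with a projectively flat connection, the \emph{WZW connection}. In genus zero the work of Ramadas \cite{ramadas}, Looijenga \cite{looij2009} and Belkale \cite{belkale} gives this bundle and its connection a Hodge theoretic meaning. For arbitrary genus, Looijenga \cite{looij} constructed linear maps
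\[
\gamma_N:\Vcal^\dagger\to \Hom^{\sign}\big(\glie^{\otimes N}\otimes V,\ H^N(\inj_N(C\ssm P);\CC(N))\big),\qquad N\ge 0.
\]
Here $V=\otimes_pV_p$, $\inj_N$ denotes the space of $N$ distinct ordered points, and the superscript means $\Scal_N$-equivariant up to the sign character.

His main result comes in two halves. The first \cite[Thm.~4.17]{looij} identifies a vacuum with a sequence $(\xi_N)$ of polydifferentials that obeys three residue conditions and one vanishing condition. It has a logarithmic variant \cite[Thm.~4.18]{looij}. The second \cite[Thm.~5.9]{looij} says that $\gamma_N$, which takes the class of $\xi_N$, is injective for large $N$, and that the difference between the WZW and Gau\ss-Manin connections factors through the Kodaira-Spencer map. These results appear below as Theorems \ref{thm:poly}, \ref{thm:log} and \ref{thm:main}.

The proof in \cite{looij} first computes the dual of an induced module over a formal disk by a filtration argument. It then globalizes one variable at a time with the help of the propagation of vacua. We need neither step, because of the following three observations.

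First, multiplication by a function that vanishes doubly on the diagonals makes the currents commute. A single application of Serre duality then produces $\xi_N$ in all variables at once, for any smooth module and over any base. Propagation comes out as a corollary. Since $\xi_N$ is then defined on every vector of the module, the comparison of the connections reduces to the Leibniz rule and the residue theorem.

Second, the first nonzero term of $(\xi_N)$ has no poles. The vanishing condition and the pigeonhole principle then show that its degree is at most $\ell g\dim\glie$. This replaces the finiteness theorem used in \cite{looij}, and `large $N$' becomes
\[
N\ge N_0:=\max(2,\ \ell g\dim\glie).
\]

Third, a polydifferential without poles is detected by its periods over products of disjoint loops. So injectivity requires no computation of the cohomology of configuration spaces.

Three clauses of \cite{looij} are false as printed. For each we give a counterexample and prove a corrected statement. Everything else in the three theorems is proved as stated.
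\begin{enumerate}
\item[(a)] The values of $\gamma_N$ need not lie in the step $F^{-1}$ of the Hodge filtration. They lie in $F^{-\lfloor N/2\rfloor}$, and this is optimal (Example \ref{ex:hodge}).
\item[(b)] The injectivity of $\gamma_N$ has one exception, namely when $g=0$ and $V$ is trivial (Example \ref{ex:sphere}).
\item[(c)] In the logarithmic variant, the vanishing condition must be imposed on the original sequence and not on its logarithmic companion (Example \ref{ex:log}).
\end{enumerate}

Most of our ingredients have a history. The $\xi_N$ are the correlation functions of currents of \cite{TUY}, where they are obtained by propagation; Gui \cite{gui} does this for vertex algebras. Descriptions of linear forms by such sequences occur in Beilinson-Drinfeld \cite{bd} for the formal disk, in Nagatomo-Tsuchiya \cite{NT} for genus zero, and in \cite{FBZ}. Clearing the diagonal poles is the familiar use of locality in vertex algebra theory \cite{FBZ}. The vanishing condition expresses a relation of Lepowsky-Primc \cite{LP}, which Feigin-Stoyanovsky \cite{FS} read as vanishing on a diagonal. Our Lemma \ref{lemma:kernel} is known from the theory of annihilating fields \cite{MP}, but we include a direct proof. The pigeonhole argument is modeled on the usual verification of Zhu's finiteness condition \cite{zhu}. The formula that we use to change the level is that of Frenkel-Zhu \cite{FZ} with Szeg\H{o} kernels inserted, as is customary for free fermions (see \cite{DG}, \cite{DS}). The statements themselves, and the idea of passing to logarithmic forms by a product formula, are Looijenga's. No result of \cite{looij} is used.

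Section \ref{sect:res} contains two lemmas on residues. Section \ref{sect:vacua} derives from them the description of vacua by polydifferentials. In Section \ref{sect:coh} we pass to cohomology, and in Section \ref{sect:conn} we compare the connections. A reader who only wants the embedding and the comparison can skip Subsections \ref{subsect:level} and \ref{subsect:hodge}.

\subsubsection*{Conventions and notation}
The ground field $k$ is algebraically closed of characteristic zero, and equals $\CC$ from Section \ref{sect:coh} on. Let $(X_\theta,H_\theta,X_{-\theta})$ be an $\mathfrak{sl}_2$-triple for the highest root of $\glie$. We normalize the invariant form by $(X_\theta,X_{-\theta})=1$. The Killing form is then $2h(\,,\,)$, with $h$ the dual Coxeter number. The level condition on $V_p$ means that the eigenvalues of $H_\theta$ on it are at most $\ell$. We write $X^{(p)}$ for the action of $X\in\glie$ on the factor $V_p$ of $V$, and $v^+\in V$ for a product of highest weight vectors.

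Our assertions about families are local on the base. So let $S=\operatorname{Spec}R$ be a smooth irreducible affine variety, $\Ccal\to S$ a smooth projective family of connected curves of genus $g$, and $P$ a nonempty finite set of disjoint sections. Their complement $U$ is affine, with coordinate ring $A$. We choose a formal coordinate $t$ along each section, so that $A$ and $\Ocal:=\prod_PR[[t]]$ are subalgebras of $K:=\prod_PR((t))$. The symbol $\res$ stands for the sum of the residues over $P$. Powers of $U$ are taken over $S$, and tensor powers of $A$ and $K$ over $R$. If $R=k$, we write $C$ for $\Ccal$.

\section{Polydifferentials and their residues}\label{sect:res}

\subsection{Residue operators}
For a finite set $I$, let $\inj_I(U)\subset U^I$ be the complement of the diagonals $\Delta_{ij}=\{z_i=z_j\}$. A \emph{polydifferential} is a section over $\inj_I(U)$ of the exterior tensor power of $\Omega_{U/S}$. These form an $R$-module $\Omega_I$, written $\Omega_N$ if $I=\{1,\dots,N\}$. In particular $\Omega_0=R$.

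Any $\eta\in\Omega_I$ has a Laurent expansion along $z_i=p$. This expansion lies in $\Omega_{I\ssm\{i\}}((t_i))dt_i$ and determines $\eta$. For $f\in K$ we put
\[
r_i(f)\eta:=\res_{z_i}f(z_i)\eta\ \in\Omega_{I\ssm\{i\}}.
\]
If $\eta$ has at most a double pole along $\Delta_{ij}$, we write it in a local coordinate as
\[
\eta=\Big(\frac{s(z_j)}{(z_i-z_j)^2}+\frac{r(z_j)}{z_i-z_j}+\text{regular}\Big)dz_idz_j,
\]
with the other variables suppressed. The \emph{residue} $r_{ij}\eta:=r(z_j)dz_j$ and the \emph{biresidue} $s_{ij}\eta:=s(z_j)$ do not depend on the coordinate. Both operations commute with $r_l(f)$ for $l\neq i,j$.

\begin{lemma}\label{lemma:comm}
For such $\eta$ and for $f,f'\in K$ we have
\[
[r_i(f),r_j(f')]\eta=\res_{z_j}\big(ff'\,r_{ij}\eta+f'df\,s_{ij}\eta\big).
\]
\end{lemma}
\begin{proof}
Residues at different points of $P$ commute. At $z_i=z_j=p$, Taylor's formula gives
\[
f(t_i)f'(t_j)\eta=\Big(\frac{a(t_j)}{(t_i-t_j)^2}+\frac{b(t_j)}{t_i-t_j}+u(t_i,t_j)\Big)dt_idt_j,
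\]
where $b\,dt=ff'\,r_{ij}\eta+f'df\,s_{ij}\eta$ and $u$ has poles only along $t_it_j=0$. On the last term the two residues commute. The first two terms have no residue at $t_i=0$. If instead we begin with $t_j$, we must expand them in powers of $t_j/t_i$, and the coefficient of $t_i^{-1}$ is then $b(t_j)$.
\end{proof}

\subsection{A criterion for rationality}
Expanding first in $z_1$, then in $z_2$, and so on, we embed $\Omega_N$ in
\[
\textstyle\Lambda_N:=\bigoplus_{P^N}R((t_N))\cdots((t_1))\,dt_N\cdots dt_1 .
\]
The ring $A^{\otimes N}$ embeds in each of the domains $R((t_N))\cdots((t_1))$, so $\Lambda_N$ is a torsion free $A^{\otimes N}$-module. An element $\Phi\in\Lambda_N$ is determined by the linear form
\[
\la\Phi\,|\,f_N\otimes\cdots\otimes f_1\ra:=r_N(f_N)\cdots r_1(f_1)\Phi
\]
on $K^{\otimes N}$. Let $\Ical\subset A^{\otimes N}$ be the ideal of the divisor $2\sum_{i<j}\Delta_{ij}$.

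\begin{lemma}\label{lemma:rational}
Let $\Phi\in\Lambda_N$. Suppose that for every $a\in\Ical$ there is an $n>0$ such that $\la a\Phi\,|\,f_N\otimes\cdots\otimes f_1\ra=0$ whenever some $f_i$ lies in $A+t^n\Ocal$. Then $\Phi$ is a polydifferential with at most double poles along the diagonals.
\end{lemma}
\begin{proof}
The $R$-module $K/(A+t^n\Ocal)=H^1(\Ccal,\Ocal_\Ccal(-nP))$ is projective of finite rank. By Serre duality the residue pairing identifies its dual with $H^0(\Ccal,\Omega_{\Ccal/S}(nP))$. Hence $a\Phi$ lies in the $N$th tensor power of the latter module, and so is a polydifferential that is regular on $U^N$. As $\Ical$ is invertible, the homomorphism $a\mapsto a\Phi$ is multiplication by a polydifferential $\eta$ with at most double poles along the diagonals. Then $\Phi-\eta\in\Lambda_N$ is killed by $\Ical$ and is therefore zero.
\end{proof}

\section{Vacua in terms of polydifferentials}\label{sect:vacua}

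\subsection{Invariant linear forms}
Let $\kappa\in k$. A \emph{smooth module of level $\kappa$} is an $R$-module $W$ with an $R$-linear map $\glie\otimes K\to\operatorname{End}_R(W)$, written $X\otimes f\mapsto Xf$, such that
\begin{equation}\label{eqn:bracket}
[Xf,Yf']=[X,Y]ff'+\kappa(X,Y)\res(f'df)
\end{equation}
and such that each $w\in W$ is killed by $\glie\, t^n\Ocal$ for some $n$. An $R$-linear form $\xi:W\to R$ is \emph{invariant} if it vanishes on $(\glie A)W$. The basic example of such a module is the induced module $\tilde\Vcal_\kappa$. It is generated by $V$, subject to \eqref{eqn:bracket} and to
\begin{equation}\label{eqn:induced}
\textstyle (Xf)v=\sum_{p\in P}f(p)X^{(p)}v\qquad(f\in\Ocal,\ v\in V).
\end{equation}

We number the factors of $\glie^{\otimes N}$ from right to left and attach the variable $z_i$ to the $i$th factor. When a formula removes a factor, the others keep their variables. The letter $Z$ stands for an arbitrary element of $\glie^{\otimes N}$.

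\begin{definition}\label{def:system}
A \emph{system of level $\kappa$} is a sequence of $\Scal_N$-equivariant linear maps $\xi_N:\glie^{\otimes N}\otimes V\to\Omega_N$, $N\ge0$, whose values have at most double poles along the diagonals and satisfy
\begin{enumerate}
\item[(i)] $\xi_{N+1}(Z\otimes X\otimes v)$ has at most a simple pole along $z_1=p$, with residue $\xi_N(Z\otimes X^{(p)}v)$,
\item[(ii)] $r_{21}\,\xi_{N+2}(Z\otimes X\otimes Y\otimes v)=\xi_{N+1}(Z\otimes[X,Y]\otimes v)$,
\item[(iii)] $s_{21}\,\xi_{N+2}(Z\otimes X\otimes Y\otimes v)=\kappa(X,Y)\,\xi_N(Z\otimes v)$.
\end{enumerate}
\end{definition}

These conditions show that the bounds on the pole orders persist under iterated residues and biresidues. In the language of \cite{looij}, the values of a system are therefore \emph{quasi-logarithmic}.

\begin{proposition}\label{prop:corr}
Let $\xi$ be an invariant form on a smooth module $W$ of level $\kappa$. There are unique linear maps $\xi_N:\glie^{\otimes N}\otimes W\to\Omega_N$ such that
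\begin{equation}\label{eqn:pairing}
\xi\big((X_Nf_N)\cdots(X_1f_1)w\big)=\la\xi_N(X_N\otimes\cdots\otimes X_1\otimes w)\,|\,f_N\otimes\cdots\otimes f_1\ra .
\end{equation}
They are $\Scal_N$-equivariant, have at most double poles along the diagonals, and satisfy (ii) and (iii) with any $w\in W$ in place of $v$. Moreover,
\begin{equation}\label{eqn:mode}
r_1(f)\,\xi_{N+1}(Z\otimes X\otimes w)=\xi_N(Z\otimes(Xf)w).
\end{equation}
\end{proposition}
\begin{proof}
At each $p\in P$ form the current $X(t):=\sum_n(Xt^n)t^{-n-1}dt$. As $W$ is smooth, the series $\xi(X_N(t_N)\cdots X_1(t_1)w)$ make up an element $\Phi\in\Lambda_N$. It represents the left hand side of \eqref{eqn:pairing}.

By the Leibniz rule, the maps $f\otimes f'\mapsto ff'$ and $f\otimes f'\mapsto f'df$ both vanish on the multiples of $(a\otimes1-1\otimes a)(b\otimes1-1\otimes b)$, for $a,b\in A$. So the same holds for the bracket \eqref{eqn:bracket}. It follows that on $\Ical K^{\otimes N}$ the left hand side of \eqref{eqn:pairing} does not depend on the order of the $N$ operators.

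Now let $a\in\Ical$. Moving the $i$th operator to the far left, we see that $\la a\Phi\,|\,f_N\otimes\cdots\otimes f_1\ra$ vanishes if $f_i\in A$. Moving it to the far right, we see that it vanishes if $f_i\in t^n\Ocal$, for $n$ large in terms of $a$ and $w$. By Lemma \ref{lemma:rational}, $\Phi$ is a polydifferential with at most double poles along the diagonals. This defines $\xi_N$. For $a\Phi$ neither the order of the operators nor that of the residues matters, so $\xi_N$ is equivariant. Uniqueness is clear, and it implies \eqref{eqn:mode}.

Put $\eta:=\xi_{N+2}(Z\otimes X\otimes Y\otimes w)$. By \eqref{eqn:mode} and equivariance,
\begin{align*}
[r_2(f),r_1(f')]\eta&=\xi_N(Z\otimes[Xf,Yf']w)\\
&=\res\big(ff'\,\xi_{N+1}(Z\otimes[X,Y]\otimes w)+f'df\,\kappa(X,Y)\xi_N(Z\otimes w)\big).
\end{align*}
Compare this with Lemma \ref{lemma:comm} for arbitrary $f'$. Taking $f=1$ gives (ii), and then taking $f=t$ gives (iii).
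\end{proof}

\begin{corollary}\label{cor:systems}
Formula \eqref{eqn:pairing}, with $w\in V$, is a bijection between the invariant forms on $\tilde\Vcal_\kappa$ and the systems of level $\kappa$. Each $\xi_N$ factors through the coinvariants $(\glie^{\otimes N}\otimes V)_\glie$.
\end{corollary}
\begin{proof}
An invariant form gives a system, because (i) is \eqref{eqn:mode} for $f\in\Ocal$. The system determines the form, because $V$ generates $\tilde\Vcal_\kappa$.

Conversely, given a system, \eqref{eqn:pairing} defines a linear form on $\bigoplus_N(\glie\otimes K)^{\otimes N}\otimes V$. It respects \eqref{eqn:induced} by (i). It respects \eqref{eqn:bracket} in any two adjacent positions by equivariance, Lemma \ref{lemma:comm}, (ii) and (iii). So it descends to $\tilde\Vcal_\kappa$. The last operator $r_N(f_N)$ is applied to a differential that is regular on $U$. By the residue theorem it gives zero when $f_N\in A$, and so the form is invariant.

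The final assertion expresses invariance under the constants $\glie\subset\glie A$.
\end{proof}

\subsection{The integrability condition}
For the rest of this section $R=k$. The module $\tilde\Vcal_\ell$ is the tensor product of the modules induced from the $V_p$. Each of these has a unique maximal proper submodule. By \cite[Cor.~10.4]{kac} it is generated by
\begin{equation}\label{eqn:singular}
(X_\theta t^{-1})^{\ell-\mu+1}v_p^+,
\end{equation}
where $v_p^+\in V_p$ is a highest weight vector and $H_\theta v_p^+=\mu v_p^+$. Let $\Vcal$ be the tensor product of the irreducible quotients. A \emph{vacuum} is an invariant form on $\Vcal$, and $\Vcal^\dagger$ is the space of vacua.

Fix $p\in P$; in this subsection all operators act at $p$. Put $X:=X_\theta$, let $z$ be an indeterminate, and set
\[
\textstyle\phi:=\sum_{n\ge0}z^nt^{-n},\qquad x:=X\phi .
\]
For $m\ge1$, let $J_{p,m}\subset\tilde\Vcal_\kappa$ be the submodule generated by the coefficients of the power series $x^mv$, $v\in V$.

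Since $[X,X]=0$ and $(X,X)=0$, the polydifferential $\xi_{N+m}(Z\otimes X^{\otimes m}\otimes v)$ has no pole along $\Delta_{ij}$ for $i,j\le m$. It can therefore be restricted to $z_1=\cdots=z_m$.

\begin{lemma}\label{lemma:diagonal}
For an invariant form $\xi$ on $\tilde\Vcal_\kappa$ the following are equivalent:
\begin{enumerate}
\item this restriction is zero for $v=v^+$ and all $N$ and $Z$;
\item it is zero for all $v\in V$ and all $N$ and $Z$;
\item $\xi$ vanishes on $J_{p,m}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Taking residues at $P$ in a variable of $Z$, we see from (i) that the $v$ for which all these restrictions vanish form a $\glie^P$-submodule of $V$. So (1) and (2) are equivalent.

By (i), the expansion of $\xi_{N+m}(Z\otimes X^{\otimes m}\otimes v)$ at $z_1=\cdots=z_m=p$ is $\prod_{i\le m} dt_i/t_i$ times a power series. By \eqref{eqn:mode}, the coefficient of $\prod t_i^{n_i}$ in this series is $\xi_N(Z\otimes(Xt^{-n_m})\cdots(Xt^{-n_1})v)$. So the restriction has the expansion $\xi_N(Z\otimes x^mv)(dz/z)^m$. By \eqref{eqn:pairing}, this vanishes for all $N$, $Z$ and $v$ precisely when (3) holds.
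\end{proof}

We need one identity in $\tilde\Vcal_\kappa[[z]]$. For $Y\in\glie$ and $v\in V$,
\begin{equation}\label{eqn:key}
(Yt)\,x^mv-z\,Yx^mv+z\,x^mYv=m(\kappa-m+1)(X,Y)\,z\,x^{m-1}v .
\end{equation}
To check it, put $y:=Y(t-z)$. We have $(t-z)\phi=t$ and $\res\phi\,dt=z$, and the root decomposition shows that $[[Y,X],X]=-2(X,Y)X$. Hence
\[
[y,x]=[Y,X]t+\kappa(X,Y)z,\qquad [[y,x],x]=-2(X,Y)(Xt+zx).
\]
The last expression commutes with $x$, so
\[
yx^m=x^my+mx^{m-1}[y,x]+\tbinom m2x^{m-2}[[y,x],x].
\]
Applying this to $v$, which is killed by $\glie t$, gives \eqref{eqn:key}.

\begin{lemma}\label{lemma:kernel}
The kernel of $\tilde\Vcal_\ell\to\Vcal$ is $\sum_{p\in P}J_{p,\ell+1}$.
\end{lemma}
\begin{proof}
We may assume that $P=\{p\}$. Write $x^{\ell+1}=\sum_nE_nz^n$. We show by induction on $n$ that $E_nV$ maps to zero in $\Vcal$. The operator $E_0=X^{\ell+1}$ kills $V$ by the level condition. For $\kappa=\ell$ and $m=\ell+1$, identity \eqref{eqn:key} reads
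\[
(Yt)E_nv=YE_{n-1}v-E_{n-1}Yv\qquad(n\ge1).
\]
So the image of $E_nv$ in $\Vcal$ is killed by $\glie t$, and hence by $\glie\,t\Ocal$. It has degree $n>0$ for the grading with $\deg t^{-1}=1$. It thus generates a proper submodule of $\Vcal$ and must be zero.

Conversely, let $v:=X_{-\theta}^{\mu}v^+$. Every term $(Xt^{-n_{\ell+1}})\cdots(Xt^{-n_1})$ of $E_{\ell-\mu+1}$ has at least $\mu$ of the $n_i$ equal to $0$. If there are more, it kills $v$. If there are exactly $\mu$, the other $n_i$ equal $1$. So $E_{\ell-\mu+1}v$ is a nonzero multiple of the generator \eqref{eqn:singular}.
\end{proof}

\subsection{The description of vacua}

\begin{theorem}\label{thm:poly}
Formula \eqref{eqn:pairing} identifies $\Vcal^\dagger$ with the space of systems of level $\ell$ such that
\begin{enumerate}
\item[(iv)] $\xi_{N+\ell+1}(Z\otimes X_\theta^{\otimes(\ell+1)}\otimes v^+)$ vanishes on $z_1=\cdots=z_{\ell+1}$, for all $N$ and $Z$.
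\end{enumerate}
Each $\xi_N$ is $\glie$-invariant. The first nonzero term of a nonzero vacuum has degree at most $\ell g\dim\glie$, and $\xi\mapsto\xi_N$ is injective for $N\ge N_0$.
\end{theorem}
\begin{proof}
The first two assertions follow from Corollary \ref{cor:systems} and Lemmas \ref{lemma:diagonal} and \ref{lemma:kernel}. Lemma \ref{lemma:diagonal} and $\glie$-invariance also show that (iv) holds with $v^+$ replaced by any $v\in V$ and $X_\theta$ by any of its conjugates. These conjugates span an ideal of $\glie$, so we can choose a basis of $\glie$ among them. Choose also a set $Q\subset U$ of $g$ points on which no nonzero regular differential of $C$ vanishes.

Let $\xi_M$ be the first nonzero term. By (i)--(iii) it has no poles, and so it takes its values in $H^0(C,\Omega_C)^{\otimes M}$. Hence there are basis elements $X_i$, points $q_i\in Q$ and a vector $v$ such that $\xi_M(X_M\otimes\cdots\otimes X_1\otimes v)$ is nonzero at $(q_M,\dots,q_1)$. By (iv) and equivariance, no pair $(X_i,q_i)$ occurs more than $\ell$ times. There are $g\dim\glie$ possible pairs, so $M\le\ell g\dim\glie$.

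Finally, suppose that $\xi_N=0$ with $N\ge N_0$. Since $[\glie,\glie]=\glie$, condition (ii) gives $\xi_{N-1}=\cdots=\xi_1=0$, and (iii) gives $\xi_0=0$. So $\xi=0$.
\end{proof}

\begin{remark}
If $V_p$ is trivial, then (i) says that there is no pole at $p$. So adding such points to $P$ does not change the space of systems. This is the propagation of vacua. The adelic vacuum space of \cite{looij} is the inverse limit over all such enlargements of $P$, and so Theorem \ref{thm:poly} describes it as well. Formula \eqref{eqn:pairing} then holds for adeles $f_i$, with residues summed over all of $C$, as we see by including their poles in $P$.
\end{remark}

\subsection{The logarithmic companion}\label{subsect:level}
A polydifferential is \emph{logarithmic} if it and all its iterated residues have only simple poles. The systems of level $0$ are exactly the equivariant sequences with logarithmic values that satisfy (i) and (ii). So what we want is a way to change the level.

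\begin{lemma}\label{lemma:chi}
There are equivariant maps $\chi_N:\glie^{\otimes N}\to\Omega_N$, with $\chi_0=\chi_1=0$, which satisfy (ii), have no poles at $P$, and have at most simple poles along the diagonals, except that $\chi_2(X\otimes Y)$ has a pole of order at most two with biresidue $(X,Y)$.
\end{lemma}
\begin{proof}
Choose a line bundle $\Ncal$ of degree $g-1$ without sections. Then $\Ncal\boxtimes(\Omega_C\otimes\Ncal^{-1})$ has no cohomology. It therefore has a unique rational section $\Sigma$ whose only pole is a simple one along the diagonal, of the form $(z_1-z_2)^{-1}$. This is the Szeg\H{o} kernel. For $N\ge2$ put
\[
\chi_N(X_N\otimes\cdots\otimes X_1):=\frac{-1}{2h}\sum\tr(\ad X_{i_1}\cdots\ad X_{i_N})\,\Sigma(z_{i_1},z_{i_2})\Sigma(z_{i_2},z_{i_3})\cdots\Sigma(z_{i_N},z_{i_1}),
\]
where the sum is over the cyclic orders on $\{1,\dots,N\}$. Each product of kernels is a polydifferential.

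We have $\chi_2(X\otimes Y)=(X,Y)B$, where $B:=-\Sigma(z_1,z_2)\Sigma(z_2,z_1)$. This $B$ is symmetric with biresidue $1$, and so its residue is zero. For $N\ge3$ the poles are simple. Only the cyclic orders in which $i$ and $j$ are adjacent contribute to $r_{ij}\chi_N$. These come in pairs $(\dots,i,j,\dots)$ and $(\dots,j,i,\dots)$, whose residues combine to put $\ad[X_i,X_j]$ in the trace. This is (ii).
\end{proof}

An equivariant sequence can be evaluated on tensors indexed by any finite set $I$. We multiply two such sequences, at most one of which involves $V$, by the rule
\[
\textstyle(\xi*\zeta)_I:=\sum_{J\subset I}\xi_J\,\zeta_{I\ssm J}.
\]
This product is commutative and associative. Fix any $\chi$ as in Lemma \ref{lemma:chi}, and take exponentials with respect to $*$.

\begin{theorem}\label{thm:log}
The map $\xi\mapsto\xi':=\xi*e^{-\ell\chi}$ identifies $\Vcal^\dagger$ with the space of equivariant logarithmic sequences $\xi'$ that satisfy (i) and (ii) and for which $\xi'*e^{\ell\chi}$ satisfies (iv).
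\end{theorem}
\begin{proof}
By Theorem \ref{thm:poly}, it suffices to show that multiplication by $e^{\nu\chi}$ takes a system $\xi$ of level $\kappa$ to one of level $\kappa+\nu$. Now $(\xi*e^{\nu\chi})_I$ is the sum of the products $\xi_{J_0}\prod_{b\ge1}\nu\chi_{J_b}$, taken over the subsets $J_0\subset I$ and the partitions $\{J_b\}$ of $I\ssm J_0$.

A term has a pole along $z_i=p$ only if $i\in J_0$. This gives (i). It has a pole along $\Delta_{ij}$ only if $i$ and $j$ lie in the same part. Such decompositions of $I$ correspond bijectively to the decompositions of $I\ssm\{i\}$, and this gives (ii). It has a biresidue only if $i,j\in J_0$ or if $\{i,j\}=J_b$ for some $b\ge1$. These two cases contribute $\kappa$ and $\nu$ to (iii).
\end{proof}

\begin{example}\label{ex:log}
In \cite[Thm.~4.18]{looij}, condition (iv) is imposed on $\xi'$ itself. By Lemma \ref{lemma:diagonal}, this means that the corresponding form on $\tilde\Vcal_0$ kills every $J_{p,\ell+1}$. But for $\kappa=0$, identity \eqref{eqn:key} gives $J_{p,m-1}\subset J_{p,m}$ for all $m\ge2$. If $V_p$ is nontrivial, then $J_{p,1}$ contains $X_\theta^{(p)}V\neq0$ and hence is all of $\tilde\Vcal_0$. So that condition forces $\xi'=0$ whenever $V$ is nontrivial. Yet two points on $\PP^1$ with dual representations have a nonzero vacuum.
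\end{example}

\section{Vacua as cohomology classes}\label{sect:coh}
In this section $R=k=\CC$. Using the order of the variables, we view $\eta\in\Omega_N$ as a holomorphic $N$-form, with class $[\eta]\in H^N(\inj_N(U);\CC(N))$. This twists the action of $\Scal_N$ by the sign character. For a vacuum $\xi$ we put
\[
\gamma_N\xi:=[\xi_N],\qquad\gamma'_N\xi:=[\xi'_N],
\]
both regarded as maps on $\glie^{\otimes N}\otimes V$.

\subsection{Periods}

\begin{lemma}\label{lemma:periods}
\begin{enumerate}
\item If $[\eta]=0$, then the residues of $\eta$ along $z_i=z_j$ and $z_i=p$ have class zero.
\item A nonzero element of $H^0(C,\Omega_C)^{\otimes N}$ has nonzero class.
\item Let $g\ge1$, and let $\eta$ be a symmetric bidifferential on $C^2$ whose only pole is a double one along the diagonal. Then $[\eta]\neq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Given a cycle in the variables other than $z_i$, let $z_i$ run over a small circle around $z_j$ or $p$. By Cauchy's formula, the period of $\eta$ over the resulting tube is $\pm2\pi\sqrt{-1}$ times the period of the residue.

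(2) Take simple loops $a_1,\dots,a_g,b_1,\dots,b_g$ in $U$ that form a standard symplectic basis of $H_1(C)$. Integration over the disjoint loops $a_i$ identifies $H^0(C,\Omega_C)$ with $\CC^g$. Hence the tori $a_{i_1}\times\cdots\times a_{i_N}$ detect $H^0(C,\Omega_C)^{\otimes N}$. They lie in $\inj_N(U)$ once we replace repeated loops by disjoint parallel copies.

(3) Let $B_0$ be the fundamental normalized bidifferential \cite[Ch.~II]{fay}. It is symmetric with biresidue $1$, its $a$-periods vanish, and its $b_i$-period is $2\pi\sqrt{-1}$ times the $i$th differential of the basis dual to the $a$-loops. So its period over two parallel copies of $b_1$ is $2\pi\sqrt{-1}\,\tau_{11}$, where $\tau$ is the period matrix, and this is nonzero. Write $\eta=sB_0+\omega$ with $s\neq0$ and $\omega$ regular. If $[\eta]=0$, the tori in (2) give $\omega=0$. Then $[B_0]=0$, a contradiction.
\end{proof}

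\begin{proposition}\label{prop:inj}
Let $N\ge N_0$. The maps $(\gamma_0,\gamma_N)$ and $(\gamma_0,\gamma'_N)$ are injective. The map $\gamma_N$ alone is injective unless $g=0$ and $V$ is trivial. The map $\gamma'_N$ alone is injective if $V$ is nontrivial.
\end{proposition}
\begin{proof}
Suppose that $[\xi_N]=0$. By (ii) and Lemma \ref{lemma:periods}(1), $[\xi_M]=0$ for $1\le M\le N$. If $\xi\neq 0$ and $\xi_0=0$, then the first nonzero term of $\xi$ lies in this range by Theorem \ref{thm:poly}. It has no poles, which contradicts Lemma \ref{lemma:periods}(2). The same argument applies to $\xi'$, which has the same first nonzero term as $\xi$.

It remains to see when $\xi_0=0$ is automatic. If $V_p$ is nontrivial, then the $X^{(p)}v$ span $V$. So $\xi_0=0$ follows from (i) and the vanishing of $[\xi_1]$ or of $[\xi'_1]$. If $V$ is trivial and $g\ge1$, choose $X$ with $(X,X)=1$. Then $\xi_2(X\otimes X)$ has biresidue $\ell\xi_0$, so $\xi_0=0$ by Lemma \ref{lemma:periods}(3).
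\end{proof}

\begin{example}\label{ex:sphere}
Take $C=\PP^1$, $P=\{\infty\}$ and $V$ trivial. Then $\Vcal^\dagger$ has dimension one. But for $N\ge1$, the space $\inj_N(\CC)$ is the product of $\CC$ and an affine variety of dimension $N-1$. So the target of $\gamma_N$ and $\gamma'_N$ is zero.
\end{example}

\begin{remark}
Let $V$ be trivial and $g\ge1$. The kernels of the $\gamma'_N$, $N\geq 1$, decrease. By the proof above, their intersection consists of the vacua that are multiples of $e^{\ell\chi}$. So $\gamma'_N$ is injective for large $N$ provided that $e^{\ell\chi}$ is not a vacuum, and we can choose $\chi$ so that this holds.

Indeed, for $q\ne q'$ we have $\Sigma(q,q')=0$ exactly when $\Ncal(q'-q)$ has a section. No nonzero translation preserves the theta divisor, so $B(q,q')$ vanishes for some $\Ncal$, but not for a general one. Thus two choices in Lemma \ref{lemma:chi} have a difference $\psi$ with $\psi_2\neq0$. Every $\chi+s\psi$ is again as in that lemma. If all $e^{\ell(\chi+s\psi)}$ were vacua, then so would be all $e^{\ell\chi}*\psi^{*n}$. But the latter begins in degree $2n$, which contradicts Theorem \ref{thm:poly} for large $n$.
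\end{remark}

\subsection{Position in the Hodge filtration}\label{subsect:hodge}
We use the following case of Deligne's comparison of the Hodge and pole order filtrations \cite[3.1.11 and \S3.2]{deligne}. Let $E$ be a simple normal crossing divisor on a smooth projective variety $Y$ of dimension $n$. An $n$-form with simple poles along $E$ has its class in $F^0H^n(Y\ssm E;\CC(n))$. If we allow a double pole along one component, its class lies in $F^{-1}$.

\begin{proposition}\label{prop:hodge}
The values of $\gamma'_N\xi$ lie in $F^0$ and those of $\gamma_N\xi$ lie in $F^{-\lfloor N/2\rfloor}$.
\end{proposition}
\begin{proof}
Near any point of $C^N$, the boundary of $\inj_N(U)$ is a linear hyperplane arrangement in suitable coordinates. Call a germ \emph{elementary} if it is a holomorphic top form divided by a product of linearly independent equations of these hyperplanes. Such a germ is logarithmic. We claim that conversely every logarithmic germ $\eta$ is a sum of elementary ones whose poles are among those of $\eta$.

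We use induction on the dimension, and then on the number of polar hyperplanes. Let $H$ be one of these. The residue of $\eta$ along $H$ is a sum of elementary germs on $H$, and each of them is the residue of an elementary germ with poles among those of $\eta$. Subtracting these removes the pole along $H$. This proves the claim.

An elementary germ is a wedge product of forms $dl/l$ and a holomorphic form. So it has simple poles on any normal crossing compactification of $\inj_N(U)$ that dominates $C^N$. Hence logarithmic polydifferentials have their class in $F^0$.

Next consider a cyclic product $\Sigma(z_1,z_2)\cdots\Sigma(z_n,z_1)$. For $n=2$ it has a double pole along a smooth divisor. For $n\ge3$, any $n-1$ of its $n$ polar divisors are transversal. Blowing up the small diagonal, which has codimension $n-1$, therefore gives a normal crossing divisor. The pole order along the exceptional divisor is $n-(n-2)=2$. In both cases the class lies in $F^{-1}$.

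Finally take the $\chi$ constructed in Lemma \ref{lemma:chi}. Since $\xi=\xi'*e^{\ell\chi}$, a value of $\xi_N$ is a sum of exterior products of a logarithmic polydifferential and at most $N/2$ cyclic products. Exterior products and restriction respect the Hodge filtration.
\end{proof}

\begin{example}\label{ex:hodge}
We show that this bound is attained. Let $g=1$, $\glie=\mathfrak{sl}_2$ and $\ell=1$, and let $P$ be one point with the trivial representation. Then $\dim\Vcal^\dagger=2$ by the factorization rules \cite{TUY}. The first nonzero term of a vacuum is $dz_1\cdots dz_M$ times an invariant polynomial on $\glie$ of degree $M\le3$. So $M$ is $0$ or $2$, and the vacua with $\xi_0=0$ form a space of dimension at most one. Hence there is a vacuum with $\xi_0=1$.

Choose $X$ with $(X,X)=1$. By (ii), (iii) and induction on $N$ there are constants $c_0=1,c_1,c_2,\dots$ such that
\[
\xi_N(X^{\otimes N})=\sum_{\Gamma}c_{N-2|\Gamma|}\prod_{\{i,j\}\in\Gamma}\wp(z_i-z_j)\ dz_1\cdots dz_N,
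\]
where $\Gamma$ runs over the sets of disjoint pairs in $\{1,\dots,N\}$.

Every point of $U^N\ssm\inj_N(U)$ is fixed by a transposition, so the sign character does not occur in the compactly supported cohomology of that set. By Poincar\'e duality, $H^N(\inj_N(U))$ and $H^N(U^N)$ have the same sign part, namely $\sym^NH^1(C)$. We omit the Tate twist for a moment. The class $\beta\in\sym^2H^1(C)$ of $\wp(z_1-z_2)dz_1dz_2$ lies in $F^1$. By Lemma \ref{lemma:periods}(3) it does not lie in $F^2=\CC[dz]^2$. For $N=2r$, the class displayed above is a nonzero multiple of $\beta^r$ plus multiples of $\beta^j[dz]^{2r-2j}$ with $j<r$. The latter lie in $F^{r+1}$. But $\beta^r$ does not, because $\operatorname{gr}_F\sym^\bullet H^1(C)$ is a polynomial ring.

So $\gamma_{2r}\xi$ does not take its values in $F^{1-r}$. Neither does $\gamma_{2r+1}\xi$, as residues are morphisms of mixed Hodge structures. In particular, the bound $F^{-1}$ fails for every $N\ge4$.
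\end{example}

\section{Comparison of the two connections}\label{sect:conn}
We return to a family $\Ccal/S$, now over $\CC$. We assume that a nonzero vertical tangent vector is given along each $p\in P$, and choose $t$ such that this vector is $d/dt$. We write $\Vcal$ for what was $R\otimes\Vcal$, and $\Vcal^\dagger$ for the $R$-module of invariant forms on it. By \cite{TUY}, $\Vcal^\dagger$ is a vector bundle whose fibers are the vacuum spaces of the fibers. By uniqueness, the maps $\xi_N$ of Proposition \ref{prop:corr} commute with restriction to a fiber.

\subsection{The Gau\ss-Manin connection}
As $\inj_N(U)$ is affine, the quotient $\Hcal_N$ of $\Omega_N$ by the relatively exact forms is the De Rham bundle with fibers $H^N(\inj_N(U_s);\CC(N))$. Let $D$ be a vector field on $S$, and lift it to a vector field $\tilde D$ on $U$. Acting in all variables at once, $\tilde D$ defines a lift of $D$ to $\inj_N(U)$, and so it acts on $\Omega_N$ by Lie derivative. The Gau\ss-Manin connection is given by $\nabla^{GM}_D[\eta]=[\tilde D\eta]$, see \cite{KO}.

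On $K$ we have $\tilde D=D+\delta$, where $D$ acts on the coefficients and $\delta\in K\frac d{dt}$. If $\Tcal$ denotes the relative tangent sheaf, then the Kodaira-Spencer class $\KS(D)$ is the image of $\delta$ in
\begin{equation}\label{eqn:H1}
H^1(\Ccal,\Tcal(-2P))=K\tfrac d{dt}\big/\big(\Tcal(U)+t^2\Ocal\tfrac d{dt}\big).
\end{equation}
On a Laurent expansion in $t_i$, the operator $\tilde D$ acts through the coefficients and through the Lie derivative $d\iota_\delta$ in $t_i$. The latter has no residue, and so
\begin{equation}\label{eqn:leibniz}
\tilde D\,r_i(f)\eta=r_i(\tilde Df)\eta+r_i(f)\tilde D\eta .
\end{equation}

\subsection{The WZW connection}
This connection is canonical only up to a scalar $1$-form. As in \cite{TUY}, we fix the scalar by choosing a symmetric relative bidifferential $B$ on $\Ccal\times_S\Ccal$ whose only pole is a double one along the diagonal, with biresidue $1$. Such a $B$ exists \'etale locally, for instance $-\Sigma(z_1,z_2)\Sigma(z_2,z_1)$. The choices form a torsor under a vector bundle, so one exists over the affine $S$.

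Let $c=\sum_\alpha e_\alpha\otimes e_\alpha$, where $(e_\alpha)$ is an orthonormal basis of $\glie$. For $\delta\in K\frac d{dt}$, the Segal-Sugawara operator on $\Vcal$ is
\[
L(\delta):=\frac{-1}{2(\ell+h)}\res\,\iota_\delta\Big(\sum_\alpha e_\alpha(t_2)e_\alpha(t_1)-\ell\dim\glie\cdot B\Big)\Big|_{t_1=t_2}.
\]
With $(t_1-t_2)^{-2}dt_1dt_2$ in place of $B$, the expression in brackets is the usual normally ordered product. The use of $B$ adds to $L(\delta)$ an element of $R$, which is zero if $\delta$ has no pole. We have $[L(\delta),Xf]=X\delta(f)$, see \cite[\S12.8]{kac}. The normal ordering also shows that $L(\delta)V=0$ if $\delta\in t^2\Ocal\frac d{dt}$.

For $\xi\in\Vcal^\dagger$ and $w\in\Vcal$, two applications of \eqref{eqn:mode} give
\begin{equation}\label{eqn:stress}
\xi_N(Z\otimes L(\delta)w)=\frac{-1}{2(\ell+h)}\res\,\iota_\delta\,\Delta_{12}^*\big(\xi_{N+2}(Z\otimes c\otimes w)-\ell\dim\glie\cdot\xi_N(Z\otimes w)B\big).
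\end{equation}
By (ii) and (iii), the expression in brackets has no pole along $\Delta_{12}$. For $N=0$ it thus restricts to a quadratic differential that is regular on $U$. The residue theorem then yields
\begin{equation}\label{eqn:global}
\xi\circ L(\delta)=0\qquad\text{for }\delta\in\Tcal(U).
\end{equation}

With $\tilde D=D+\delta$ as above, put $\hat D:=D\otimes1+L(\delta)$. Then $[\hat D,Xf]=X\tilde Df$, so $\hat D$ preserves $(\glie A)\Vcal$. The WZW connection on $\Vcal^\dagger$ is defined by
\[
\nabla^{WZW}_D\xi:=D\circ\xi-\xi\circ\hat D .
\]
By \eqref{eqn:global} this does not depend on the lift $\tilde D$.

\begin{lemma}\label{lemma:conn}
For $v\in V$ we have
\[
(\nabla^{WZW}_D\xi)_N(Z\otimes v)=\tilde D\,\xi_N(Z\otimes v)-\xi_N(Z\otimes L(\delta)v).
\]
\end{lemma}
\begin{proof}
Let $Z=X_N\otimes\cdots\otimes X_1$, $f=f_N\otimes\cdots\otimes f_1$ and $w=(X_Nf_N)\cdots(X_1f_1)v$. Let $\tilde D$ act on $f$ as a derivation. From \eqref{eqn:pairing}, \eqref{eqn:leibniz} and the rule $[\hat D,Xf_i]=X\tilde Df_i$ we get
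\begin{align*}
D\,\xi(w)&=\la\xi_N(Z\otimes v)\,|\,\tilde Df\ra+\la\tilde D\,\xi_N(Z\otimes v)\,|\,f\ra,\\
\xi(\hat Dw)&=\la\xi_N(Z\otimes v)\,|\,\tilde Df\ra+\la\xi_N(Z\otimes L(\delta)v)\,|\,f\ra .
\end{align*}
Now subtract.
\end{proof}

\begin{theorem}\label{thm:main}
The natural $R$-linear maps
\[
\gamma_N:\Vcal^\dagger\to\Hom^{\sign}(\glie^{\otimes N}\otimes V,\Hcal_N),\qquad\xi\mapsto[\xi_N],
\]
have the following properties.
\begin{enumerate}
\item They take their values in the step $F^{-\lfloor N/2\rfloor}$ of the Hodge filtration.
\item The classes $[\xi_N]$ satisfy the residue relations (i) and (ii), and the product of the $\gamma_N$ is injective on every fiber. Unless $g=0$ and $V$ is trivial, each $\gamma_N$ with $N\ge N_0$ is an embedding of vector bundles.
\item The class $[\xi_N(Z\otimes L(\delta)v)]$, which \eqref{eqn:stress} expresses in terms of $\xi_{N+2}$ and $\xi_N$, depends on $\delta$ only through its image in $H^1(\Ccal,\Tcal(-2P))$. If we denote the resulting $R$-linear operator on $\Vcal^\dagger$ by $\Lscr_N([\delta])$, then for every vector field $D$ on $S$,
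\[
\gamma_N\nabla^{WZW}_D=\nabla^{GM}_D\gamma_N-\Lscr_N(\KS(D)).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Assertions (1) and (2) can be checked on fibers. There they are Proposition \ref{prop:hodge}, Lemma \ref{lemma:periods}(1) and Proposition \ref{prop:inj}.

For (3) we use \eqref{eqn:H1}. If $\delta\in t^2\Ocal\frac d{dt}$, then $L(\delta)v=0$. If $\delta\in\Tcal(U)$, we apply Lemma \ref{lemma:conn} to $D=0$ and $\tilde D=\delta$. Its left hand side is zero by \eqref{eqn:global}. So $\xi_N(Z\otimes L(\delta)v)$ is the Lie derivative of a relative top form along a vertical vector field, and this is exact by Cartan's formula. Thus $\Lscr_N$ is well defined. The displayed identity is Lemma \ref{lemma:conn} read in $\Hcal_N$.
\end{proof}

\begin{remark}
Another choice of $B$ adds a scalar to $L(\delta)$. This changes the two sides of the identity in (3) by the same multiple of $\gamma_N$. So the identity does not depend on how the projective connection is normalized.
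\end{remark}

\begin{thebibliography}{99}

\bibitem{bd}
A.~Beilinson, V.~Drinfeld:
\textsl{Affine Kac-Moody algebras and polydifferentials,} Internat.\ Math.\ Res.\ Notices (1994), no.~1, 1--11.

\bibitem{belkale}
P.~Belkale:
\textsl{Unitarity of the KZ/Hitchin connection on conformal blocks in genus 0 for arbitrary Lie algebras,} J.\ Math.\ Pures Appl.\ \textbf{98} (2012), 367--389.

\bibitem{deligne}
P.~Deligne:
\textsl{Th\'eorie de Hodge II,} Publ.\ Math.\ IH\'ES \textbf{40} (1971), 5--57.

\bibitem{DS}
E.~D'Hoker, O.~Schlotterer:
\textsl{Worldsheet fermion correlators, modular tensors and higher genus integration kernels,} arXiv:2505.07947.

\bibitem{DG}
L.~Dolan, P.~Goddard:
\textsl{Current algebra on the torus,} Comm.\ Math.\ Phys.\ \textbf{285} (2009), 219--264.

\bibitem{fay}
J.~D.~Fay:
\textsl{Theta functions on Riemann surfaces,} Lecture Notes in Math.\ \textbf{352}, Springer, 1973.

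\bibitem{FS}
B.~L.~Feigin, A.~V.~Stoyanovsky:
\textsl{Functional models for representations of current algebras and semi-infinite Schubert cells,} Funct.\ Anal.\ Appl.\ \textbf{28} (1994), 55--72.

\bibitem{FBZ}
E.~Frenkel, D.~Ben-Zvi:
\textsl{Vertex algebras and algebraic curves,} 2nd ed., Math.\ Surveys Monogr.\ \textbf{88}, Amer.\ Math.\ Soc., 2004.

\bibitem{FZ}
I.~B.~Frenkel, Y.~Zhu:
\textsl{Vertex operator algebras associated to representations of affine and Virasoro algebras,} Duke Math.\ J.\ \textbf{66} (1992), 123--168.

\bibitem{gui}
B.~Gui:
\textsl{Sewing and propagation of conformal blocks,} arXiv:2110.04774.

\bibitem{kac}
V.~G.~Kac:
\textsl{Infinite dimensional Lie algebras,} 3rd ed., Cambridge Univ.\ Press, 1990.

\bibitem{KO}
N.~M.~Katz, T.~Oda:
\textsl{On the differentiation of De Rham cohomology classes with respect to parameters,} J.\ Math.\ Kyoto Univ.\ \textbf{8} (1968), 199--213.

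\bibitem{LP}
J.~Lepowsky, M.~Primc:
\textsl{Structure of the standard modules for the affine Lie algebra $A_1^{(1)}$,} Contemp.\ Math.\ \textbf{46}, Amer.\ Math.\ Soc., 1985.

\bibitem{looij2009}
E.~Looijenga:
\textsl{Unitarity of $\mathrm{SL}(2)$-conformal blocks in genus zero,} J.\ Geom.\ Phys.\ \textbf{59} (2009), 654--662.

\bibitem{looij}
E.~Looijenga:
\textsl{Conformal blocks and the cohomology of configuration spaces of curves,} arXiv:2112.03169.

\bibitem{MP}
A.~Meurman, M.~Primc:
\textsl{Annihilating fields of standard modules of $\mathfrak{sl}(2,\CC)^\sim$ and combinatorial identities,} Mem.\ Amer.\ Math.\ Soc.\ \textbf{137} (1999), no.~652.

\bibitem{NT}
K.~Nagatomo, A.~Tsuchiya:
\textsl{Conformal field theories associated to regular chiral vertex operator algebras I: theories over the projective line,} Duke Math.\ J.\ \textbf{128} (2005), 393--471.

\bibitem{ramadas}
T.~R.~Ramadas:
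\textsl{The ``Harder-Narasimhan trace'' and unitarity of the KZ/Hitchin connection: genus 0,} Ann.\ of Math.\ \textbf{169} (2009), 1--39.

\bibitem{TUY}
A.~Tsuchiya, K.~Ueno, Y.~Yamada:
\textsl{Conformal field theory on universal family of stable curves with gauge symmetries,} Adv.\ Stud.\ Pure Math.\ \textbf{19} (1989), 459--566.

\bibitem{zhu}
Y.~Zhu:
\textsl{Modular invariance of characters of vertex operator algebras,} J.\ Amer.\ Math.\ Soc.\ \textbf{9} (1996), 237--302.

\end{thebibliography}
\end{document}
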